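\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathptmx}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MEMB}{\mathrm{MEMB}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Exp}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newenvironment{protocol}[1]
 {\par\medskip\noindent\textbf{Protocol} #1\nopagebreak
  \begin{enumerate}\setlength{\itemsep}{0pt}}
 {\end{enumerate}}

\title{A Short Proof of the One-Way Communication Bounds\\ for Group Membership}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alice holds a subgroup $H$ of a finite group $G$, Bob holds an element $y\in G$, and one message from Alice has to tell Bob whether $y\in H$. Aaronson, Le Gall, Russell and Tani showed that $O(d_{\max}\log|G|)$ classical bits suffice with bounded error, where $d_{\max}$ is the largest dimension of an irreducible complex representation of $G$. Their proof rounds a vector to a net and estimates the spectral gap of a Cayley graph. We give a proof that only counts dimensions. With perfect completeness and soundness error $1/2$, we obtain:
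\begin{enumerate}
\item Their theorem, with the explicit bound $d_{\max}\ceil{\log_2|G|}$.
\item Their two other theorems, on normal subgroups and on finite fields, from the same count.
\item The stronger bound $(1+\ceil{\log_2 d_{\max}})\ceil{\log_2|G|}$, after one further averaging step.
\end{enumerate}
\end{abstract}

\section{Introduction}

\paragraph{Background}
In a one-way protocol for a Boolean function $f(x,y)$, Alice sees $x$ and sends a message to Bob, who sees $y$ and announces a value. The cost is the worst-case length of the message. Local computation is free and all randomness is private. The protocol has \emph{perfect completeness} if Bob always accepts when $f(x,y)=1$, and \emph{soundness error} $\delta$ if he accepts with probability at most $\delta$ when $f(x,y)=0$. We write $R^1(f)$ for the least cost of a classical protocol that errs with probability at most $1/3$ on each input. Two runs of a protocol with perfect completeness and soundness error $1/2$ meet this requirement.

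\paragraph{The subgroup membership function}
For a finite group $G$, a subgroup $H\le G$ and an element $y\in G$, put $\MEMB_G(H,y)=1$ if $y\in H$ and $\MEMB_G(H,y)=0$ otherwise. Listing generators of $H$ costs $O(\log^2|G|)$ bits, whereas a test due to Watrous~\cite{Wat} needs only $O(\log|G|)$ qubits. For this reason Aaronson, Le Gall, Russell and Tani~\cite{ALRT} put $\MEMB_G$ forward as a total function that might separate the classical and quantum one-way models. Montanaro~\cite{Mon} later proved an exponential separation for a promise problem generalizing it, and Anselm, Kundu, Lalonde and Nayak~\cite{AKLN} used subgroups of small order to separate communication with and without entanglement. Gavinsky~\cite{Gav} has recently obtained a quadratic separation for a total function, to which we return at the end of Section~\ref{sec:complex}.

Three classical upper bounds are proved in~\cite{ALRT}. The main one, Theorem~3 there, says that for every $G$ the function $\MEMB_G$ can be computed with perfect completeness and constant soundness error using
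\[
O(d_{\max}\cdot\log|G|)
\]
bits, where $d_{\max}$ is the largest dimension of an irreducible complex representation of $G$. In their protocol Alice picks a Haar-random $H$-fixed vector in a random irreducible representation and rounds it to an $\epsilon$-net. Most of the proof goes into showing that an element $y\notin H$ moves this vector by more than the rounding error. It restricts the representation to $\langle H,y\rangle$, builds a Cayley graph, bounds its diameter by a theorem of Erd\H{o}s and R\'enyi, and bounds its spectral gap by a theorem of Babai. We know of no later simplification.

\paragraph{Overview of the results}
Our observation is that Alice need not approximate anything. She can specify the whole $H$-fixed subspace exactly, by naming a few elements of $H$ whose common fixed space it is. Each useful element lowers the dimension, so fewer than $d_{\max}$ are needed. It then matters only whether $y$ moves a vector, and the distance moved plays no role.

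\begin{itemize}
\item Theorem~\ref{thm:main} proves the main theorem of~\cite{ALRT} with cost $d_{\max}\ceil{\log_2|G|}$. The complete argument is Section~\ref{sec:prelim} together with the proof of that theorem. Its only ingredient beyond linear algebra and Lagrange's theorem is Maschke's theorem, and it works over any field whose characteristic does not divide $|G|$.

\item Theorems~\ref{thm:normal} and~\ref{thm:modular} recover the other two upper bounds of~\cite{ALRT}. The protocols are essentially theirs, and we include them because they follow at once from the same count.

\item Theorem~\ref{thm:log} reduces the factor $d_{\max}$ to $1+\ceil{\log_2 d_{\max}}$ by choosing the elements more carefully. Unlike the earlier bound, this one is $O(\log^2|G|)$ for every group.
\end{itemize}

Two ideas are taken from~\cite{ALRT}: sampling a representation in proportion to the dimension of its $H$-fixed space, as in weak Fourier sampling~\cite{HRT}, and comparing the indices of $H$ and $\langle H,y\rangle$. Proposition~\ref{prop:half} proves what we need of them. The new step is to encode the fixed space by group elements. Since Theorem~3 of~\cite{ALRT} is phrased for their particular protocol, Appendix~\ref{app:net} also gives a short, separate analysis of that protocol.

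\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a finite group and $\F$ is a field whose characteristic does not divide $|G|$, for instance $\C$. Let $d_\F$ be the largest dimension of an irreducible $\F$-representation of $G$, so that $d_\C=d_{\max}$.

\paragraph{The regular representation}
Let $\F[G]$ be the space of functions $v\colon G\to\F$, on which $G$ acts by $(gv)(x)=v(g^{-1}x)$. Maschke's theorem~\cite{Serre} states that every finite-dimensional $\F$-representation of $G$ is a direct sum of irreducible ones. Alice and Bob fix in advance one decomposition
\[
\F[G]=V_1\oplus\cdots\oplus V_m
\]
into irreducible $G$-invariant subspaces. Here $m\le|G|$ and $\dim V_i\le d_\F$. In particular, an index $i$ can be written with $\ceil{\log_2|G|}$ bits, as can an element of $G$.

\paragraph{Fixed vectors}
For a subspace $V\subseteq\F[G]$ and a subset $S\subseteq G$, put
\[
V^S=\{v\in V: sv=v\text{ for all }s\in S\}.
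\]
A function is fixed by a subgroup $H$ exactly when it is constant on each coset $Hx$, so
\begin{equation}\label{eq:index}
\dim\F[G]^H=[G:H].
\end{equation}
Since the $V_i$ are $G$-invariant, $\F[G]^H=V_1^H\oplus\cdots\oplus V_m^H$. Choose a basis of each $V_i^H$ and let $B_H$ be their union. This is a basis of $\F[G]^H$ in which every vector lies in a single $V_i$.

\begin{proposition}\label{prop:half}
An element $y\notin H$ fixes at most half of the vectors in $B_H$.
\end{proposition}
\begin{proof}
The vectors of $B_H$ fixed by $y$ are linearly independent, and they are fixed by the subgroup $K=\langle H,y\rangle$, which properly contains $H$. By~\eqref{eq:index}, their number is at most $[G:K]\le[G:H]/2=|B_H|/2$.
\end{proof}

In each protocol below, Alice's input is $H$ and Bob's input is $y$. Only Alice needs to know $B_H$.

\section{Normal subgroups}

When $H$ is normal, an index $i$ is already a sufficient message.

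\begin{protocol}{\textsc{Index}$(G)$, over $\F=\C$}
\item Alice draws $v\in B_H$ uniformly and sends the index $i$ with $v\in V_i$.
\item Bob accepts if and only if $y$ fixes every vector of $V_i$.
\end{protocol}

\begin{theorem}[{\cite[Theorem 1]{ALRT}}]\label{thm:normal}
For normal $H$, Protocol \textsc{Index} decides whether $y\in H$ with perfect completeness and soundness error $1/2$, at a cost of $\ceil{\log_2|G|}$ bits.
\end{theorem}
\begin{proof}
For $w\in V_i^H$, $g\in G$ and $h\in H$ we have $h(gw)=g(g^{-1}hg)w=gw$. Thus $V_i^H$ is $G$-invariant. It contains $v\neq0$, so it equals $V_i$, and Bob accepts every $y\in H$. Acceptance implies $yv=v$, so Proposition~\ref{prop:half} gives soundness.
\end{proof}

\section{A protocol for groups with small modular representations}

Over a finite field Alice can afford to send the vector itself, written in a basis of $V_i$ agreed on beforehand.

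\begin{protocol}{\textsc{Vector}$(G,\F_q)$}
\item Alice draws $v\in B_H$ uniformly and sends the index $i$ with $v\in V_i$, followed by the coordinates of $v$.
\item Bob accepts if and only if $yv=v$.
\end{protocol}

\begin{theorem}[{cf.\ \cite[Theorem 2]{ALRT}}]\label{thm:modular}
Let $q$ be a prime power coprime to $|G|$. Protocol \textsc{Vector} computes $\MEMB_G$ with perfect completeness and soundness error $1/2$, at a cost of at most $\ceil{\log_2|G|}+d_{\F_q}\ceil{\log_2q}$ bits.
\end{theorem}
\begin{proof}
Every $y\in H$ fixes $v$, soundness is Proposition~\ref{prop:half}, and $v$ has at most $d_{\F_q}$ coordinates.
\end{proof}

The term $\ceil{\log_2|G|}$ appears in Theorem~2 of~\cite{ALRT}, though not in the abstract of that paper. It cannot be dropped: $G=\Z_2^r$ has $d_{\F_3}=1$ and requires $\Omega(r)$ bits~\cite[Proposition~2]{ALRT}.

\section{A protocol for groups with small $\C$-representations}\label{sec:complex}

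We come to the main theorem, which is the case $\F=\C$ of Theorem~\ref{thm:main}. Alice now sends group elements in place of coordinates.

\begin{protocol}{\textsc{Fixed-Space}$(G,\F)$}
\item Alice draws $v\in B_H$ uniformly and takes the index $i$ with $v\in V_i$.
\item She sends $i$ and a smallest set $S\subseteq H$ such that $V_i^S=V_i^H$.
\item Bob accepts if and only if $y$ fixes every vector of $V_i^S$.
\end{protocol}

\begin{theorem}\label{thm:main}
For every finite group $G$, Protocol \textsc{Fixed-Space} computes $\MEMB_G$ with perfect completeness and soundness error $1/2$, at a cost of at most $d_\F\ceil{\log_2|G|}$ bits. In particular, $R^1(\MEMB_G)=O(d_{\max}\log|G|)$.
\end{theorem}
\begin{proof}
\textbf{Completeness.} Every $y\in H$ fixes all of $V_i^S=V_i^H$.

\smallskip\noindent
\textbf{Soundness.} Since $v\in V_i^S$, Bob accepts only if $yv=v$. For $y\notin H$ this has probability at most $1/2$, by Proposition~\ref{prop:half}.

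\smallskip\noindent
\textbf{Cost.} Start with $S=\emptyset$. As long as $V_i^S\ne V_i^H$, some $h\in H$ moves a vector of $V_i^S$, and adding $h$ to $S$ lowers $\dim V_i^S$. This dimension starts at no more than $d_\F$ and stays positive, because $v\in V_i^S$. Hence $d_\F-1$ elements suffice. After padding with the identity, the message consists of one index and $d_\F-1$ elements of $G$.
\end{proof}

This completes the proof of the main theorem. To improve the bound, we show that over $\C$ one element can remove half of the surplus dimensions.

\begin{theorem}\label{thm:log}
Over $\C$, Protocol \textsc{Fixed-Space} needs at most $(1+\ceil{\log_2d_{\max}})\ceil{\log_2|G|}$ bits.
\end{theorem}
\begin{proof}
The action of $G$ preserves the standard inner product on $\C[G]$. Given $S\subseteq H$, let $W$ be the orthogonal complement of $V_i^H$ in $V_i^S$, and let $w_1,\dots,w_k$ be an orthonormal basis of $W$. For $h\in H$ put
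\[
t(h)=\sum_{j=1}^k\|hw_j-w_j\|^2=2k-2\sum_{j=1}^k\Re\langle hw_j,w_j\rangle .
\]
This is the squared Hilbert--Schmidt norm of the map $h-1\colon W\to V_i$, so it does not depend on the orthonormal basis. The vector $\sum_{h\in H}hw_j$ lies in $V_i^H$ and is therefore orthogonal to $w_j$. So $t$ has mean $2k$ on $H$, and we may choose $h$ with $t(h)\ge2k$. Evaluating $t(h)$ in an orthonormal basis that extends one of $W^{\{h\}}$ gives
\[
2k\le t(h)\le4\bigl(k-\dim W^{\{h\}}\bigr),
\]
that is, $\dim W^{\{h\}}\le k/2$. Since $V_i^{S\cup\{h\}}=V_i^H\oplus W^{\{h\}}$, adding $h$ to $S$ at least halves $k$. For $S=\emptyset$ we have $k<d_{\max}$, so $\ceil{\log_2d_{\max}}$ elements bring $k$ to zero.
\end{proof}

The averaging in this proof is of a familiar kind. See Guralnick and Mar\'oti~\cite{GM} for the average dimension of fixed spaces. The existence of a set $S$ of size $O(1+\log d_{\max})$ also follows from the matrix Chernoff argument that Landau and Russell~\cite{LR} used for the Alon--Roichman theorem.

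If $G$ has an abelian subgroup of index $a$, then $d_{\max}\le a$~\cite[\S3.1]{Serre}. This gives a quantitative form of Corollary~2 of~\cite{ALRT}.

\begin{corollary}
If $G$ has an abelian subgroup of index $a$, then $R^1(\MEMB_G)=O((1+\log a)\log|G|)$.
\end{corollary}

Theorem~\ref{thm:log} is tight up to a constant factor for the groups $\Z_2^r$, by the lower bound quoted above. It is also tight for some groups with large representations. Gavinsky~\cite{Gav} proves that if Alice has $M\in\F_2^{r\times r}$ and Bob has $u,z\in\F_2^r$, then a classical bounded-error one-way protocol needs $\Omega(r^2)$ bits to decide whether
\begin{equation}\label{eq:gav}
(M+M^{\mathsf T})u=z\quad\text{and}\quad u^{\mathsf T}Mu=0.
\end{equation}
His quantum protocol uses the operators $P_{u,z}\colon e_x\mapsto(-1)^{z\cdot x}e_{x+u}$, where $x\in\F_2^r$, and the vector $\psi_M=\sum_x(-1)^{x^{\mathsf T}Mx}e_x$. The operators $\pm P_{u,z}$ form a group $G$ of order $2^{2r+1}$. Comparing coefficients shows that $P_{u,z}$ lies in the stabilizer of $\psi_M$ exactly when~\eqref{eq:gav} holds. His theorem therefore gives $R^1(\MEMB_G)=\Omega(r^2)$, matching the bound $O(r^2)$ of Theorem~\ref{thm:log}.

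\begin{thebibliography}{9}

\bibitem{ALRT}
S.~Aaronson, F.~Le Gall, A.~Russell and S.~Tani.
The one-way communication complexity of group membership.
arXiv:0902.3175, 2009. Statement numbers and comparisons refer to this version.

\bibitem{AKLN}
R.~Anselm, S.~Kundu, O.~Lalonde and A.~Nayak.
An exponential separation between entanglement-assisted and unassisted one-way quantum communication.
arXiv:2610.02099, 2026.

\bibitem{Gav}
D.~Gavinsky.
Asymptotic advantage of quantum one-way and SMP communication for total functions.
arXiv:2611.07318, 2026.

\bibitem{GM}
R.~M. Guralnick and A.~Mar\'oti.
Average dimension of fixed point spaces with applications.
arXiv:1001.3836, 2010.

\bibitem{HRT}
S.~Hallgren, A.~Russell and A.~Ta-Shma.
The hidden subgroup problem and quantum computation using group representations.
\emph{SIAM Journal on Computing} 32(4), 2003.

\bibitem{LR}
Z.~Landau and A.~Russell.
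Random Cayley graphs are expanders: a simple proof of the Alon--Roichman theorem.
\emph{Electronic Journal of Combinatorics} 11, R62, 2004.

\bibitem{Mon}
A.~Montanaro.
A new exponential separation between quantum and classical one-way communication complexity.
\emph{Quantum Information and Computation} 11(7\&8):574--591, 2011.

\bibitem{Serre}
J.-P. Serre.
\emph{Linear Representations of Finite Groups}.
Springer, 1977.

\bibitem{Wat}
J.~Watrous.
Succinct quantum proofs for properties of finite groups.
In \emph{Proceedings of the 41st IEEE Symposium on Foundations of Computer Science}, 2000.

\end{thebibliography}

\appendix
\section{Remarks on the protocol with nets}\label{app:net}

Nothing above depends on this appendix. We show that the original protocol of~\cite{ALRT} is correct with the absolute constant $\epsilon=1/8$, so that it too can be analyzed without a spectral gap.

Take the summands $V_i$ of $\C[G]$ to be orthogonal. In our notation the protocol runs as follows. Alice chooses $i$ with probability $\dim V_i^H/[G:H]$, and then a uniformly random unit vector $v\in V_i^H$. She names the representation $V_i$ and a unit vector $n$ from a fixed net, chosen so that $|\langle n,v\rangle|^2>1-\epsilon^2$. Bob accepts when $|1-\langle yn,n\rangle|\le2\epsilon$.

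A maximal set of unit vectors of $V_i$ at pairwise distances at least $\epsilon$ serves as the net, since $1-|\langle n,v\rangle|^2\le\|n-v\|^2$. By comparing volumes, it has at most $(1+2/\epsilon)^{2d_{\max}}\le 2^{9d_{\max}}$ points. The cost is thus at most $\ceil{\log_2|G|}+9d_{\max}$ bits.

\begin{proposition}
For $\epsilon=1/8$, this protocol has perfect completeness and soundness error $2/3$.
\end{proposition}
\begin{proof}
The Hermitian operator $nn^*-vv^*$ has rank at most two and trace zero, and its square has trace $2-2|\langle n,v\rangle|^2<2\epsilon^2$. Its trace norm is therefore at most $2\epsilon$, whence
\[
|\langle yn,n\rangle-\langle yv,v\rangle|\le2\epsilon .
\]
If $y\in H$, then $\langle yv,v\rangle=1$ and Bob accepts.

Let $y\notin H$. By Alice's choice of $v$, the operator $[G:H]\Exp[vv^*]$ is the orthogonal projection onto $\C[G]^H$, namely $|H|^{-1}\sum_{h\in H}h$. Hence
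\[
\Exp\langle yv,v\rangle=\frac1{|G|}\sum_{h\in H}\tr(yh)=0,
\]
because each $yh\ne1$ permutes $G$ without fixed points. The nonnegative random variable $1+\Re\langle yv,v\rangle$ thus has mean $1$. It is at least $2-4\epsilon=3/2$ whenever Bob accepts, so by Markov's inequality he accepts with probability at most $2/3$.
\end{proof}

\end{document}
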